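\documentclass[english]{llncs}
\usepackage{amsmath,amssymb,babel}
\newcommand{\Ex}{\mathop{\mathbb{E}}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Tight Approximability of Minmax Values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study how the cost of approximating the minmax value of an $n\times n\times n$ game depends on the accuracy. Additive error $\eps$ can be achieved in time $\exp(O(E))$, where $E=\eps^{-2}\log^2(2+\eps^2n)$. For every small $\eps\ge n^{-1/2}$ we give a matching reduction from gap 3-SAT with $\Omega(E)$ clauses. Under the Satisfiability Hypothesis, the optimal running time is therefore $\exp(E^{1\pm o(1)})$ for all $\eps$ from $n^{-1/2}$ up to any constant below $1/2$. This answers a question of Hansen, Hansen, Miltersen and S{\o}rensen. We then consider the weakest approximations. For distinguishing value at most $\alpha$ from value at least $1-\beta$, we give an algorithm and a matching randomized reduction with exponent $\beta\log^2 n/\log(1/\alpha)$. In particular, value $\delta$ can be told from value $1-\delta$ in polynomial time when $\delta=\log\log n/\log n$, but under the randomized hypothesis not when $\delta=(\log n)^{-0.99}$. All hardness results hold for 0-1 payoffs.
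\end{abstract}

\section{Introduction}

By a {\em $k\times n\times n$ game} we mean a table $u:[k]\times[n]\times[n]\to[0,1]$ of rational payoffs to Player 1. Its {\em minmax value} is
\[
\min_{x,y}\ \max_{i\in[k]}\ \Ex_{a\sim x,\,b\sim y}u(i,a,b),
\]
where $x$ and $y$ are independent mixed strategies of Players 2 and 3. As in \cite{HHMS}, we call these two players the {\em bullies}. Duplicating actions does not change the value, so games can be padded freely.

The minmax value is the harshest punishment available in a repeated game, and Borgs {\em et al.} \cite{Borgs} proved that it is {\bf NP}-hard to compute. Hansen, Hansen, Miltersen and S{\o}rensen \cite[Theorem 1]{HHMS} showed that this remains so for additive error $n^{-\gamma}$, for any constant $\gamma>0$. Using sparse strategies \cite{LY}, they also achieved error $\eps$ in time $n^{O(\log n/\eps^2)}$. They asked whether any nontrivial constant error is possible in polynomial time. The strongest answer we know of is due to Eickmeyer, Hansen and Verbin \cite{EHV}: if planted cliques are hard to detect, then no polynomial time algorithm has error below $(3-\sqrt5)/4\approx0.19$. This leaves open the errors between $0.19$ and the trivial $1/2$, hardness under a worst-case assumption, and the true running time.

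We address all three points. Bounds of this kind used to rest on the Exponential Time Hypothesis, which was refuted in October 2026 (see \cite{MIT}). We therefore state our reductions unconditionally. We then draw conclusions from the {\em Satisfiability Hypothesis} (SH) \cite{SH,MIT}, which says that 3-SAT on formulas of size $N$ has no $2^{O(N^{1-\gamma})}$ time algorithm for any $\gamma>0$.

A {\em gap formula} is a 3-CNF formula in which each variable occurs in at most $\Delta$ clauses, and which is either satisfiable or {\em far}. Far means that every assignment violates at least a $\xi$ fraction of the clauses. Here $\Delta$ and $\xi$ are the absolute constants of the PCP theorem. This and the other results we quote are stated in Appendix A. Put
\[
E(n,\eps)=\eps^{-2}\log^2(2+\eps^2n).
\]

\begin{theorem}\label{thm:eps}
There are constants $c,\eps_0>0$ such that the following holds.
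\begin{itemize}
\item[(a)] Given $n$, $\eps\in[n^{-1/2},\eps_0]$ and a gap formula with at most $cE(n,\eps)$ clauses, one can construct deterministically in time $n^{O(1)}$ an $n\times n\times n$ game with 0-1 payoffs. Its minmax value is at most $1/2$ if the formula is satisfiable, and at least $1/2+3\eps$ if it is far.
\item[(b)] For every $\eps\in(0,1)$, the minmax value of a $k\times n\times n$ game can be approximated from above within $\eps$ in time
\[
\exp\bigl(O(\eps^{-2}\log(2+\eps^2k)\log(2+\eps^2n))\bigr)
\]
times a polynomial in the input length.
\end{itemize}
\end{theorem}

For $k=n$ the two exponents agree up to a constant factor on the whole range. The algorithm improves on that of \cite{HHMS} when $\eps=n^{-1/2+o(1)}$. At $\eps=n^{-1/2}$ it takes time $2^{O(n)}$, and the reduction has linear size.

Next we ask how wide a gap can be while remaining hard. Put
\[
F(k,n,\alpha,\beta)=\frac{\beta\,\log k\,\log n}{\log(1/\alpha)}.
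\]

\begin{theorem}\label{thm:gap}
There is a constant $c>0$ such that the following holds for all $2\le k\le n$ and $\alpha,\beta\in[1/n,1/3]$.
\begin{itemize}
\item[(a)] Given a gap formula with at most $cF$ clauses, one can construct in randomized time $n^{O(1)}$ a $k\times n\times n$ game with 0-1 payoffs. If the formula is satisfiable, the minmax value is always at most $\alpha$. If it is far, the value is at least $1-\beta$ with probability $1-n^{-\Omega(1)}$.
\item[(b)] Given a $k\times n\times n$ game of minmax value at most $\alpha$, one can find deterministically a profile holding Player 1 strictly below $1-\beta$, in time $\exp(O(F))$ times a polynomial in the input length.
\end{itemize}
\end{theorem}

For constant gaps, randomness can be avoided at a small cost in size.

\begin{theorem}\label{thm:const}
For every constant $\delta\in(0,1/2)$, 3-SAT on formulas of size $N$ reduces deterministically, in time $2^{N^{1/2+o(1)}}$, to distinguishing minmax value at most $\delta$ from at least $1-\delta$ in a three-player 0-1 game.
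\end{theorem}

Call a function $f(n)$ {\em slowly decreasing} if it is efficiently computable and $f(n)/2\le f(n+1)\le f(n)$. Constant functions qualify.

\begin{corollary}\label{cor}
Let $\eps,\alpha,\beta$ be slowly decreasing, let $\gamma,\delta>0$ be constants, and consider $n\times n\times n$ games with 0-1 payoffs.
\begin{itemize}
\item[(i)] Suppose $n^{-1/2}\le\eps\le1/2-\delta$. Under SH, the minmax value cannot be approximated within $\eps$ in time $n^{O(1)}\exp(E^{1-\gamma})$.
\item[(ii)] Suppose $\alpha,\beta\in[1/n,1/3]$ and $F=F(n,n,\alpha,\beta)\ge(\log n)^{1+\delta}$. Under randomized SH, value at most $\alpha$ cannot be distinguished from value at least $1-\beta$ in time $n^{O(1)}\exp(F^{1-\gamma})$.
\end{itemize}
\end{corollary}

Thus under SH the question of \cite{HHMS} has a negative answer in its strongest form. Even an approximation from above within $0.99$ needs time $n^{(\log n)^{1-o(1)}}$, by Theorem~\ref{thm:const}. Theorem~\ref{thm:gap} also locates the point where polynomial time begins. For $\alpha=\beta$, the problem is in {\bf P} when $\alpha=\log\log n/\log n$, and it is hard when $\alpha=(\log n)^{-1+\gamma}$.

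The closest work on other problems is the following. Aaronson, Impagliazzo and Moshkovitz \cite{AIM} proved quasi-polynomial hardness for free games by birthday repetition. Theorem~\ref{thm:const} is an adaptation of their method, combined with the subset-guessing gadget that goes back to Alth\"ofer \cite{Alt} (see also \cite{BPR}).

Golowich \cite{Gol} recently obtained the dependence $\eps^{-2}$, up to a power $1-o(1)$, for Nash equilibria under conjectures about {\bf PPAD}. He obtained it for free games when $\eps\ge2^{-a\sqrt{\log n}}$, for a small constant $a$. Theorem~\ref{thm:eps}(a) shares two ideas with his work: Hadamard-type compression of an assignment, and an opponent who keeps the decoded vector bounded. To lose only a constant factor, all the way to $\eps=n^{-1/2}$, we add masks chosen by Spencer's theorem and a small explicit family of uniformity tests. The sparsification behind Theorem~\ref{thm:eps}(b) is a standard use of discrepancy; see Reis and Rothvoss \cite{RR}.

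In Theorem~\ref{thm:gap}(a) the bullies play the 2-CSP of Dinur and Manurangsi \cite{DM}. Their agreement theorem loses a superconstant factor. We replace it by a counting argument in the style of the container method \cite{KW}, which loses only a constant.

\section{Proofs}

\subsection{Proof of Theorem \ref{thm:eps}}

We begin with the reduction. Let $m$ be a power of $4$, and let $H$ be the $m\times m$ Sylvester--Hadamard matrix. It is symmetric, has entries $\pm1$, and satisfies $H^2=mI$. Its first row is all ones and its other rows sum to zero.

Player 1 will need to detect that a bully neglects part of a set of size $mL$. He must do so with advantage $\Omega(1/\sqrt m)$, using only $m2^{O(L)}$ actions.

\begin{lemma}\label{lem:test}
In time polynomial in $m2^L$ one can list a family $\mathcal F$ of $m2^{O(L)}$ functions $f:[m]\times[L]\to\{-1,0,1\}$, each with average $\bar f\in\frac1L\mathbb Z$, that has the following property. Let $0<\eta<1$, and let $\pi$ be a distribution on $[m]\times[L]$. Call a point {\em light} if its probability is below $1/(2mL)$. If at least $\eta mL$ points are light, then some $f\in\mathcal F$ has
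$\Ex_\pi f-\bar f>\eta^2/(160\sqrt m)$.
\end{lemma}

\begin{proof}
Take the bounded degree expander on $[m]$ from Appendix A. For every set of at least $2^{-r}m$ vertices, at least $m/2$ vertices lie within distance $r$ of it. Let $\mathcal F$ consist of the functions
\[
f(b,j)=\tau_jH(t_j,b),\qquad \tau\in\{-1,0,1\}^L,
\]
for which some vertex $t$ satisfies $\sum_j{\rm dist}(t,t_j)\le2L$. There are $m$ choices for $t$, and $2^{O(L)}$ choices for the distances, the paths and $\tau$. Each average is a multiple of $1/L$.

Let $d_j(b)=\pi(b,j)-1/(mL)$ and $g_j=Hd_j$. Then
$\Ex_\pi f-\bar f=\sum_j\tau_jg_j(t_j)$.
At least $\eta L/2$ indices $j$ have at least $\eta m/2$ light points $(b,j)$. For each such $j$,
\[
\frac1m\sum_tg_j(t)^2=\|d_j\|_2^2\ge\frac{\eta}{8mL^2}=:a^2.
\]
Hence there is an integer $r_j\ge1$ for which $S_j=\{t:|g_j(t)|\ge r_ja/4\}$ has at least $2^{-r_j}m$ elements. Indeed, otherwise the mean square would be at most
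$(a/4)^2\bigl(1+\sum_{r\ge1}(r+1)^22^{-r}\bigr)=\frac34a^2$.

If some $r_j\ge L$, a function with only $\tau_j$ nonzero achieves $La/4$. Otherwise, adding such indices one at a time gives a set $J$ with $\eta L/2\le\sum_{j\in J}r_j\le2L$. Choose $t$ uniformly at random. If $j\in J$ and some point of $S_j$ is within distance $r_j$ of $t$, let $t_j$ be that point and let $\tau_j$ be the sign of $g_j(t_j)$. In all other cases put $t_j=t$ and $\tau_j=0$. The resulting function is in $\mathcal F$, and its expected advantage is at least $\sum_{j\in J}r_ja/8\ge\eta La/16$. Finally, $\eta La/16=\eta^{3/2}/(16\sqrt{8m})>\eta^2/(160\sqrt m)$. \qed
\end{proof}

\noindent{\bf The construction.}
Let $h\ge1$ be an integer, and put $L=6h$ and $\theta=1/\sqrt m$. Suppose the formula has at most $2mh^2$ clauses. By taking disjoint copies, we may assume that the number $M$ of clauses satisfies $mh^2\le M\le2mh^2$. By repeating literals, we may assume that each clause has three. Call the elements of $[m]\times[L]$ {\em cells}. There are at most $6mh^2=mLh$ variables, and we place at most $h$ of them in each cell.

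Fix a code $C:\{0,1\}^h\to\{\pm1\}^L$ of minimum distance at least $L/4$. A {\em word} with {\em message} $w$ is a vector
\[
(\sigma,\ \sigma\circ C(w))\in\{\pm1\}^{2L},\qquad\sigma\in\{\pm1\}^L,
\]
where $\circ$ is the coordinatewise product. A word determines its message. Words $z,z'$ with different messages differ in at least $L/4$ positions, so
\begin{equation}\label{eq:dist}
\langle z,z'\rangle/(2L)\le3/4.
\end{equation}

By Spencer's theorem there is an absolute integer constant $B$ with this property: for each $e\in\{\pm1\}^m$ there is $\sigma\in\{\pm1\}^m$ such that
\begin{equation}\label{eq:mask}
\|H\sigma\|_\infty\le B\sqrt m\quad\text{and}\quad\|H(\sigma\circ e)\|_\infty\le B\sqrt m.
\end{equation}
The reduction does not need to find $\sigma$.

Player 2 chooses $(t,i,a)\in[m]\times[2L]\times\{\pm1\}^L$. Player 3 chooses a cell and a word. For a cell $v=(b,j)$ and a word $z$, define a function of Player 2's action by
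\[
\phi_{v,z}(t,i,a)=B\,H(t,b)\,a_j\,z_i.
\]
Split $[m]$ into $\sqrt m$ equal blocks. Let $\rho_r$ be the indicator that Player 2's $t$ is in block $r$, and write $\rho=\rho_1$. Player 1 chooses one of the following {\em tests}, each a function of the bullies' actions.
\begin{itemize}
\item[(T1)] $\pm(\rho_r-\rho)$, for a block $r$.
\item[(T2)] $\phi_{v,z}-\rho$, for a cell $v$ and a word $z$.
\item[(T3)] $\rho-\phi_{v,z}$, where $(v,z)$ is the action of Player 3.
\item[(T4)] $4(\phi_{v_1,z^1}+\phi_{v_2,z^2}+\phi_{v_3,z^3})-11\rho$, for a clause whose variables lie in cells $v_1,v_2,v_3$, and words $z^1,z^2,z^3$ such that the message of $z^r$ falsifies the $r$th literal.
\item[(T5)] $f(v)-\bar f$, for $f\in\mathcal F$, where $v$ is the cell of Player 3.
\end{itemize}

\noindent{\bf Satisfiable formulas.}
We show that the bullies can make every test have expectation at most $0$. A satisfying assignment gives each cell $(b,j)$ a message $w(b,j)$. For each $j\in[L]$ and $i\in[L]$, apply (\ref{eq:mask}) to $e=(C(w(b,j))_i)_{b\in[m]}$. Use $\sigma_b$ and $\sigma_be_b$ as coordinates $i$ and $L+i$ of a vector $z^*(b,j)$. Then $z^*(b,j)$ is a word with message $w(b,j)$, and the numbers
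\[
\mu(t,i,j)=\frac1{B\sqrt m}\sum_bH(t,b)\,z^*(b,j)_i
\]
all lie in $[-1,1]$.

Player 2 picks $(t,i)$ uniformly and draws each $a_j$ with mean $\mu(t,i,j)$. Player 3 picks a uniform cell $v$ and plays $z^*(v)$. Then $\Ex\rho_r=\theta$ for every $r$, and $H^2=mI$ gives
\[
\Ex\phi_{v,z}=\theta\,\langle z,z^*(v)\rangle/(2L).
\]
So (T1), (T3) and (T5) have expectation $0$, and (T2) has expectation at most $0$. In (T4) some literal is true, so some $z^r$ has a different message from $z^*(v_r)$. By (\ref{eq:dist}), the expectation is at most $\theta(4\cdot\frac{11}4-11)=0$.

\medskip\noindent{\bf Far formulas.}
Put $\eta=\xi/(13\Delta)$ and $\lambda=\eta^2/160$. Suppose, for a contradiction, that under some profile every test has expectation at most $\lambda\theta$. Averaging (T1) over the blocks gives $|\Ex\rho-\theta|\le\lambda\theta$.

Let $\pi$ be the distribution of Player 3's cell, and put $s(v)=\max_z\Ex\phi_{v,z}/\theta$. By (T2), $s(v)\le1+2\lambda$ for all $v$. By (T3) and the independence of the bullies, $\sum_v\pi(v)s(v)\ge1-2\lambda$. Hence
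\[
\sum_v\pi(v)\bigl(1+2\lambda-s(v)\bigr)\le4\lambda,
\]
and all terms are nonnegative. Call $v$ {\em weak} if $s(v)<0.95$. The weak cells have total probability at most $80\lambda$, so at most $160\lambda mL$ of them are not light. By (T5) and Lemma~\ref{lem:test}, fewer than $\eta mL$ cells are light. So there are at most $2\eta mL$ weak cells. They contain at most $12\eta mh^2\le12\eta M$ variables, which occur in fewer than $\xi M$ clauses.

In each cell $v$, choose a word attaining $s(v)$ and read off its message. The resulting assignment violates at least $\xi M$ clauses, so it violates one that meets no weak cell. The test (T4) for this clause and the chosen words has expectation at least
$\theta(12\cdot0.95-11(1+\lambda))>\lambda\theta$, a contradiction.

\medskip\noindent{\bf Payoffs and parameters.}
All tests take values in $\frac1L\mathbb Z\cap[-P,P]$, where $P=12B+11$. Let Players 1 and 2 additionally choose residues $r_1$ and $r_2$ modulo $2PL$. If Player 1's test takes the value $g$, he receives $1$ when
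\[
(r_1+r_2)\bmod 2PL<L(P+g),
\]
and $0$ otherwise. If either residue is uniform and independent of everything else, his expected payoff is $1/2+\Ex g/(2P)$. Either player can arrange this. So the minmax value is at most $1/2$ for satisfiable formulas, and at least $1/2+\lambda\theta/(2P)$ for far ones.

Each player has at most $m2^{Ah}$ actions, for an absolute constant $A\ge1$. Put $\kappa=\min\{\lambda/(6P),2^{-A}\}$ and $\eps_0=\kappa/2$. Given $n$ and $\eps$, let $m$ be the largest power of $4$ not exceeding $(\kappa/\eps)^2$, and let $h=\lfloor\log_2(n/m)/A\rfloor$. Then the gap is at least $3\eps$, and each player has at most $n$ actions. Since $n/m\ge2^{2A}\eps^2n$ and $\eps^2n\ge1$, we have $h\ge1$ and $h=\Omega(\log(2+\eps^2n))$. Therefore $2mh^2=\Omega(E)$, which proves (a).

\medskip\noindent{\bf The algorithm.}
Let $(x,y)$ be an optimal profile. Fixing $y$ gives a matrix $U\in[0,1]^{k\times n}$ of payoffs to Player 1 against the actions of Player 2. Let $s$ be a power of $2$. The vector $Ux$ is approximated arbitrarily well by the average of a multiset of $2^js$ columns of $U$, for large $j$.

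We halve this multiset repeatedly. Given $2r$ columns, pair them up, apply Spencer's theorem to the $r$ differences, and keep one column of each pair according to its sign. The average moves by $O(\sqrt{\log(2+k/r)/r})$ in the maximum norm. Summing over $r=s,2s,4s,\dots$, we end with $s$ columns and total error $O(\sqrt{\log(2+k/s)/s})$. This is at most $\eps$ for a suitable $s=\Theta(\eps^{-2}\log(2+\eps^2k))$ with $s\ge\eps^{-2}$.

The algorithm tries every multiset of $s$ actions for Player 2. For each, it finds the best strategy of Player 3 by linear programming, and it returns the smallest value found. The number of multisets is at most $\binom{n+s}{s}\le(e(1+\eps^2n))^s$, which proves (b). \qed

\medskip
The reduction also accounts for the factor $l$ in the bound $n^{O(l\log n/\eps^2)}$ stated in \cite{HHMS} for $l$ players. Form $\nu=\lfloor(l-1)/2\rfloor$ pairs of bullies, and give each pair its own $mL$ cells and its own tests (T2), (T3) and (T5). Evaluate $\phi_{v,z}$ on the first member of the pair that owns $v$. The analysis is unchanged, the formula may have $2\nu mh^2$ clauses, and Player 1 has $\nu m2^{O(h)}$ actions. For $3\le l\le\eps^2n$, this handles formulas with $\Omega(l\eps^{-2}\log^2(2+\eps^2n/l))$ clauses.

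\subsection{Proof of Theorem \ref{thm:gap}}

We again start with the reduction, and we may assume that $n$ is large. Put $R=\lfloor\frac16\log_2n\rfloor$. Let $q$ be the largest integer with
\[
(4e/\alpha)^q\le\min\{k,\ e^{\xi R/32}\},
\]
and put
\[
p=\xi/64,\qquad D=\beta q/4,\qquad d=\lfloor pD/2\rfloor.
\]
Since $k\le n$, we have $q+1=\Omega(\log k/\log(1/\alpha))$, and so $F=O((d+1)R)$. For small enough $c$, the number of clauses therefore satisfies $M\le\xi(d+1)R/8$. If $d<4$, we solve the formula by brute force in time $n^{O(1)}$ and output a constant game. So assume $d\ge4$. Then $M\le\xi dR/4$.

Let $K=\lceil q/\alpha\rceil$ and $\Gamma=\binom{2K}{q}$. As $d\le q\le K$, we have
\begin{equation}\label{eq:Gamma}
\max\left\{2K,\ \binom{2K}{d}\right\}\le\Gamma\le(4e/\alpha)^q\le\min\{k,\ e^{\xi R/32}\}.
\end{equation}

\noindent{\bf The construction.}
Let $T=T_2\cup T_3$ be a disjoint union of two sets of $K$ {\em indices}. Give each $t\in T$ a list $S_t$ of $R$ clauses, all drawn independently and uniformly. A {\em label} for $t$ specifies, for each clause on the list, a satisfying assignment to the variables of that clause. Two labels are {\em compatible} if no variable receives $0$ from one and $1$ from the other.

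Bully $i$ chooses an index in $T_i$ and a label for it, so he has at most $K7^R\le n$ actions. Player 1 chooses a set of $q$ indices, so he has $\Gamma\le k$ actions. His payoff is $0$ if both bullies' indices are outside his set and their labels are compatible. Otherwise it is $1$.

If the formula is satisfiable, the bullies pick uniform indices and label them according to a common satisfying assignment. Player 1 then gets at most $q/K\le\alpha$.

For the far case, associate with each choice of one label per index the bipartite graph joining $t\in T_2$ to $t'\in T_3$ when their labels are compatible.

\begin{lemma}\label{lem:sparse}
If the formula is far, then with probability $1-n^{-\Omega(1)}$ no choice of labels gives a graph with a nonempty subgraph of minimum degree at least $D$.
\end{lemma}

\begin{proof}
There are too many labelings for a direct union bound. We show that the labels of a small part of a dense subgraph already force an unlikely event on a much larger part.

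Call a set of $d$ indices {\em covering} if its lists contain all but at most $\xi M/2$ of the clauses. A fixed set fails to be covering with probability at most $2^M(1-\xi/2)^{dR}\le e^{-\xi dR/4}$. By (\ref{eq:Gamma}), all sets of $d$ indices are covering, except with probability $e^{-\xi R/8}$.

Suppose that they are all covering, and that some labeling has a subgraph of minimum degree at least $D$, with vertex set $W\neq\emptyset$. Put each vertex of $W$ into a set $Z$ independently with probability $p$. Let $Y$ be the set of vertices in $W\setminus Z$ with at least $d$ neighbors in $Z$. The number of neighbors of a vertex in $Z$ is binomial with mean at least $2d\ge8$. By Chebyshev's inequality, it is at least $d$ with probability at least $1/2$. Hence
\[
\Ex|Y|\ge(1-p)|W|/2>|W|/4=\Ex|Z|/(4p).
\]
Fix an outcome with $|Z|<4p|Y|$, and for each $t\in Y$ fix a set $N_t\subseteq Z$ of $d$ neighbors.

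Define an assignment $g_t$ by giving each variable the first value it receives from the labels on $N_t$, in a fixed order, or $0$ if it receives none. Let $B_t$ be the set of clauses that appear on the lists of $N_t$ and are violated by $g_t$. The formula is far and $N_t$ is covering, so $|B_t|\ge\xi M/2$.

The list $S_t$ contains no clause of $B_t$. If it did, the label of $t$ would satisfy that clause, and so would differ from $g_t$ on one of its variables. The value of $g_t$ on this variable comes from the label of a neighbor of $t$, which contradicts compatibility.

It remains to bound the probability that such a configuration exists. Fix $y=|Y|\ge1$. By (\ref{eq:Gamma}), there are at most $\Gamma^y$ choices for each of $Y$, $Z$ and $(N_t)_{t\in Y}$. Fix these and condition on the lists of $Z$. We need only consider outcomes in which each $N_t$ is covering. There are at most $7^{4pyR}\le e^{\xi Ry/8}$ labelings of $Z$, and each determines all the sets $B_t$. The lists of $Y$ are still independent and uniform, so they all avoid their sets $B_t$ with probability at most $e^{-\xi Ry/2}$. The total probability is at most
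\[
\sum_{y\ge1}\bigl(\Gamma^3e^{\xi R/8}e^{-\xi R/2}\bigr)^y\le\sum_{y\ge1}e^{-\xi Ry/4}=n^{-\Omega(1)}.
\]
\qed
\end{proof}

Assume the conclusion of the lemma, and consider any profile. Let $w_t$ be the probability that index $t$ is chosen by its owner, so that $\sum_tw_t=2$. Player 1 chooses the $q$ indices of largest weight. Every other index then has $w_t\le2/q$.

The probability of payoff $0$ is multilinear in the conditional distributions of labels given indices. So we may fix one label per index without decreasing it. It then equals $\sum w_tw_{t'}$, summed over the edges $tt'$ that avoid Player 1's set. Repeatedly delete a vertex of degree below $D$, and charge each edge to the endpoint deleted first. The sum is at most $\sum_tw_t\cdot D\cdot2/q=\beta$. This proves (a).

\medskip\noindent{\bf The algorithm.}
We build the profile in $r=\lfloor1/(3\beta)\rfloor$ rounds, using a greedy potential argument as in Young \cite{Young}. Let
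\[
s=\left\lceil\frac{10\ln(3k)}{r\ln(1/\alpha)}\right\rceil=O\left(1+\frac{\beta\log k}{\log(1/\alpha)}\right).
\]
For $X,Y\in[n]^s$, let $u_i(X,Y)$ be the average of $u(i,X_a,Y_b)$ over all $a,b\in[s]$.

Suppose the entries of $X$ and $Y$ are sampled independently from an optimal profile. Following Hoeffding \cite{Hoe}, write $s\,u_i(X,Y)$ as the average, over the cyclic shifts $j$, of the sums $\sum_au(i,X_a,Y_{a+j})$. Each sum has $s$ independent terms $V\in[0,1]$ with $\Ex V\le\alpha$. By convexity, $\Ex\alpha^{-V}\le1+(1/\alpha-1)\alpha=2-\alpha$. Jensen's inequality now gives
\begin{equation}\label{eq:mgf}
\Ex\alpha^{-s\,u_i(X,Y)}\le(2-\alpha)^s\qquad\text{for all }i.
\end{equation}

In round $j$ the algorithm searches all $n^{2s}$ pairs and selects $(X^j,Y^j)$ to minimize
\[
\Phi_j=\sum_{i\in[k]}\alpha^{-s(u_i(X^1,Y^1)+\dots+u_i(X^j,Y^j))}.
\]
It is enough to minimize within a factor $1+1/r$, so polynomial precision suffices. By (\ref{eq:mgf}), $\Phi_j\le(1+1/r)(2-\alpha)^s\Phi_{j-1}$, where $\Phi_0=k$. Thus $\Phi_r\le3k(2-\alpha)^{sr}$, and for every $i$,
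\[
\frac1r\sum_ju_i(X^j,Y^j)\le\frac{\ln(3k)}{sr\ln(1/\alpha)}+\frac{\ln(2-\alpha)}{\ln(1/\alpha)}\le\frac1{10}+\frac12.
\]
The last step uses $\alpha(2-\alpha)^2\le1$ for $\alpha\le1/3$.

Each bully now independently picks a uniform round and a uniform entry of his tuple for that round. The rounds coincide with probability $1/r$, so Player 1 gets at most $1-0.4/r\le1-1.2\beta$. Since $r\le n$ and $n^{2s}=n^{O(1)}\exp(O(F))$, this proves (b). \qed

\subsection{Proof of Theorem \ref{thm:const}}

Apply the theorem of Moshkovitz and Raz with soundness $\sigma=\delta^3/288$. It gives a $d$-regular bipartite 2-CSP with $V=N^{1+o(1)}$ variables on each side, where $d$ and the alphabet size are constants. Let $K$ be the largest power of $2$ with $K^2\le\sigma V$. We may assume $\delta K\ge2$.

Split each side into $K$ classes, using an independent draw for each side from a pairwise independent hash family of polynomial size. By Chebyshev's inequality, some class has more than $2V/K$ variables with probability at most $2K\cdot K/V\le2\sigma$.

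The number of constraints between a given pair of classes has mean $\mu=dV/K^2$. Its variance is at most $2d\mu$, because constraints with no common variable contribute independently. Call the pair {\em sparse} if this number is below $\mu/2$. This has probability at most $8d/\mu\le8\sigma$. By Markov's inequality, some choice of hash functions gives no oversized class and at most $16\sigma K^2$ sparse pairs. We find one by exhaustive search.

Use the game of the previous subsection, with the $2K$ classes as indices and $q=\lfloor\delta K\rfloor$. A label is now an assignment to a class. Two labels are compatible if they satisfy all constraints between their classes. Each player has $2^{O(\sqrt V)}$ actions. If the CSP is satisfiable, the value is at most $q/K\le\delta$.

Otherwise, any labeling satisfies at most $\sigma dV$ constraints. So at most $2\sigma K^2$ pairs that are not sparse can be compatible, and there are at most $18\sigma K^2$ compatible pairs in all. When Player 1 chooses the $q$ heaviest indices, his payoff is $0$ with probability at most $18\sigma K^2(2/q)^2\le288\sigma/\delta^2=\delta$. \qed

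\subsection{Proof of Corollary \ref{cor}}

We may assume $\gamma<1/2$. Convert a 3-CNF formula of size $N$ into a gap formula with $M=N^{1+o(1)}$ clauses.

For (i), suppose first that $\eps(n)\le\eps_0$ for all large $n$. Write $E(n)=E(n,\eps(n))$. We have $E(n)=\Omega(\log^2n)$, as is seen by considering $\eps\ge n^{-1/4}$ and $\eps<n^{-1/4}$ separately. Also $E(n+1)=O(E(n))$. So the least large $n$ with $cE(n)\ge M$ satisfies $E(n)=O(M)$ and $n=2^{O(\sqrt M)}$. Theorem~\ref{thm:eps}(a) and the supposed algorithm then decide the formula in time $2^{O(M^{1-\gamma})}$, contradicting SH.

If instead $\eps(n)>\eps_0$ for all $n$, then $E(n)=\Theta(\log^2n)$. Theorem~\ref{thm:const} with $\delta/2$ in place of $\delta$ gives the running time $2^{N^{1-\gamma+o(1)}}$, again a contradiction.

For (ii), take the least large $n$ with $cF\ge M$. Then $F=O(M)$ and $\log n=O(M^{1/(1+\delta)})$. Theorem~\ref{thm:gap}(a) and the supposed algorithm contradict randomized SH. \qed

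\section{Conclusions and open problems}

In Theorems \ref{thm:eps} and \ref{thm:gap}, the exponent of the algorithm equals, up to a constant factor, the number of clauses that the reduction can encode. The resulting time lower bounds are conditional, and they lose a power $1-o(1)$ in the exponent. SH cannot exclude savings of that size, so we do not claim that time $\exp(o(E))$ is impossible. It would be interesting to know whether the new subexponential algorithms for 3-SAT lead to such a saving.

Two further questions remain. Can the reduction of Theorem~\ref{thm:gap} be derandomized when $\alpha$ and $\beta$ tend to zero? And is the bound of Theorem~\ref{thm:eps}(b) matched by a reduction when $k$ is much smaller than $n$? For constant $\eps$, Theorem~\ref{thm:gap}(a) shows that it is.

\section*{Appendix A: Results used}

\paragraph{The Satisfiability Hypothesis \cite{SH,MIT}.}
The size of a formula is its number of variables plus its number of clauses. SH is equivalent to the statement that, for every $\gamma>0$, no deterministic algorithm decides 3-CNF formulas of size $N$ in time $2^{O(N^{1-\gamma})}$. Randomized SH is the same statement for bounded-error randomized algorithms.

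\paragraph{Short PCPs \cite{BS,Din}.}
There are constants $\xi\in(0,1)$ and $\Delta\ge1$ and a polynomial time map with the following property. It sends a 3-CNF formula of size $N$ to one with $N(\log N)^{O(1)}$ clauses, in which each variable occurs in at most $\Delta$ clauses. Satisfiable formulas go to satisfiable formulas. For an unsatisfiable input, every assignment violates at least a $\xi$ fraction of the output clauses.

\paragraph{PCPs with small soundness (\cite{MR}, in the regular form used in \cite{AIM}).}
For every constant $\sigma>0$ there is a polynomial time map from 3-CNF formulas of size $N$ to bipartite 2-CSPs with $N^{1+o(1)}$ variables. The constraint graph is regular, and its degree and the alphabet size depend only on $\sigma$. Satisfiable formulas go to satisfiable instances. For an unsatisfiable formula, every assignment satisfies at most a $\sigma$ fraction of the constraints.

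\paragraph{Spencer's theorem \cite{Spe}.}
For every $A\in[-1,1]^{k\times r}$ there is $\sigma\in\{\pm1\}^r$ with
$\|A\sigma\|_\infty=O(\sqrt{r\log(2+k/r)})$, where the implied constant is absolute.

\paragraph{Expanders \cite{GG}.}
For every perfect square $m$, one can construct in polynomial time a graph on $[m]$, of degree bounded by an absolute constant, in which every set $S$ together with its neighbors has at least $\min\{2|S|,m/2\}$ vertices. A constant power of the Gabber--Galil graph has this property.

\paragraph{Codes.}
For $L=6h$, a Hamming ball of radius $L/4$ in $\{\pm1\}^L$ has at most $2^{0.82L}$ points. The greedy Gilbert--Varshamov procedure therefore finds $2^h$ vectors at pairwise distance at least $L/4$, in time $2^{O(L)}$.

\end{document}
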